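\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\Gamma}
\DeclareMathOperator{\link}{link}

\title[Completions via counting letters]{Completions of subgroups of right-angled Coxeter groups via counting letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dani and Levcovitz showed that a folded cube complex, called a completion, detects whether a subgroup of a right-angled Coxeter group is quasiconvex, of finite index, torsion-free or normal. We give a short proof of their theorem in which the only result quoted is Tits' solution to the word problem. The main step is that the standard completions of a quasiconvex subgroup are finite. We prove this by counting the occurrences of one generator at a time, which also gives an explicit bound on the radius of the completion.
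\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Stallings~\cite{Stallings} showed that a finitely generated subgroup of a free group can be understood by writing its generators on the petals of a rose and folding. The outcome is a finite graph from which one reads off, for example, the index of the subgroup and whether it is normal; see~\cite{KM}. Dani--Levcovitz~\cite{DL} carried this method over to right-angled Coxeter groups (RACGs). There one must also attach cubes to account for commuting generators, and the process may go on forever. Its limit is called a \emph{standard completion} of the subgroup, and it is an instance of a more general, axiomatically defined, \emph{completion}.

The purpose of this article is to give a simpler proof of the main theorem of~\cite{DL}. The terms in the statement are defined in the sections indicated.

\begin{introtheorem}[Dani--Levcovitz]\label{thm_main}
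Let $W$ be a RACG and let $G$ be any subgroup of $W$.
\begin{enumerate}
\item The following are equivalent: $G$ is quasiconvex; $G$ has a finite completion; $G$ is finitely generated and one of its standard completions is finite; $G$ is finitely generated and all of its standard completions are finite (Theorem~\ref{thm_qc}).
\item Let $\Omega$ be a completion of $G$. Normality of $G$ is detected by the core graphs of $\Omega$ and the edges at its basepoint (Theorem~\ref{thm_normal}). If $\Omega$ is resolved, then $G$ has finite index exactly when $\Omega$ is finite and has full valence (Theorem~\ref{thm_index}). Finally, $G$ has torsion exactly when some loop in $\Omega$ spells a nonempty reduced word in a finite special subgroup (Proposition~\ref{prop_torsion}).
\item When $G$ is torsion-free, each completion $\Omega$ of $G$ is nonpositively curved and satisfies $\pi_1(\Omega)\cong G$ (Theorem~\ref{thm_npc}).
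\end{enumerate}
\end{introtheorem}

The difficult assertion is that quasiconvexity forces a standard completion $\Omega$ to be finite. Our argument is as follows. Suppose that $G$ is $M$-quasiconvex and that the petals of the rose have length at most $L$. Fix one standard generator $s$ of $W$. Attaching a cube can create vertices further from the basepoint, but each new vertex is joined to an old one by a path with no edge labeled $s$. So every vertex of $\Omega$ can be reached using at most $L$ such edges (Lemma~\ref{lem_cheap}). Quasiconvexity implies that a shortest path from the basepoint uses at most $M$ more such edges than any other path with the same endpoints (Lemma~\ref{lem_compare}). Summing over the set $S$ of standard generators shows that $\Omega$ has radius at most
\[ |S|\,(M+L). \]

The remaining assertions follow quickly once the vertices of a completion are identified with cosets of $G$. No hyperplanes, disk diagrams, convex hulls or CAT(0) geometry are used anywhere.

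\subsection{Relation to other works}
The definitions and the characterizations in Theorem~\ref{thm_main} are all from~\cite{DL}. So are Lemma~\ref{lem_paths} and the construction of standard completions, and our arguments for normality and for the fundamental group follow the same lines as theirs. We include proofs of all of these. The proof in~\cite{DL} differs from ours mainly in three places.
\begin{itemize}
\item Finiteness is proved there by contradiction. One finds a geodesic ray crossing some hyperplane many times, closes up a segment of it, and controls Hausdorff distances while reducing the resulting loop \cite[Lemmas~4.1 and~8.3, Proposition~4.8]{DL}. The count above replaces this. Our Lemma~\ref{lem_cheap} plays the role of their observation that the completion process creates no new hyperplanes.
\item That a standard completion represents the right subgroup is proved by pulling loops back through each operation, case by case \cite[Lemma~3.9]{DL}. We label vertices by cosets instead.
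\item The finite-index criterion is proved with disk diagrams \cite[Lemmas~2.4 and~6.4]{DL}. We observe that a finite-index subgroup contains a power of $st$.
\end{itemize}

The closest later work is that of Ben-Zvi--Kropholler--Lyman~\cite{BKL}, who construct completions for subgroups of fundamental groups of nonpositively curved cube complexes. For RACGs their treatment covers torsion-free subgroups. Using Sageev's construction, they identify the universal cover of a completion with a convex hull. Finiteness then follows from Haglund's theorem that a quasiconvex subgroup acts cocompactly on its convex hull \cite[Theorem~H]{Haglund}; see also~\cite{SW}. Our proof needs neither of these steps and allows torsion, but it is specific to RACGs. Our coset labeling corresponds to the map to the ambient complex that is carried along in~\cite{Stallings} and~\cite{BKL}, and the element $(st)^n$ is an explicit form of the skewering element in the finite-index argument of~\cite{BKL}.

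Viewing a Stallings graph inside the Schreier coset graph is a standard idea, as is its connection with quasiconvexity; see \cite{Gitik, KM, KMW}. Counting one letter at a time amounts to measuring distance in one factor of a product of trees, as in the embedding theorem of Dranishnikov--Januszkiewicz~\cite{DJ}, although we do not use that theorem. To our knowledge, the counting argument of Section~\ref{sec_qc} is new.

\section{Preliminaries}\label{sec_prelim}

\subsection{Words in RACGs}
Fix a finite simplicial graph $\G$ with vertex set $S$, and let
\[ W=\langle S \mid s^2=1 \text{ for } s\in S,\ \ st=ts \text{ for adjacent } s,t\in S\rangle. \]
Elements of $S$ are called \emph{letters}, and $\link(s)$ is the set of letters adjacent to $s$. A \emph{clique} is a set of pairwise adjacent letters. A \emph{special subgroup} is one generated by a set of letters; it is finite if that set is a clique.

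For a word $w$ we write $|w|$ for its length, $|w|_s$ for the number of occurrences of $s$, and $w^{-1}$ for the reversed word. Subwords consist of consecutive letters. We use the same symbol for a word and the element of $W$ it represents. An \emph{expression} for $w$ is a word representing the same element, and $w$ is \emph{reduced} if it has no shorter expression. A \emph{swap} replaces a subword $st$ by $ts$, where $s$ and $t$ are adjacent. A \emph{cancellation} removes a subword $ss$.

\begin{theorem}[Tits; see {\cite[Theorem~3.4.2]{Davis}}]\label{thm_tits}
If $w'$ is a reduced expression for $w$, then some sequence of swaps and cancellations turns $w$ into $w'$.
\end{theorem}

In particular $|w'|_s\le |w|_s$ for every letter $s$. We also need the following familiar consequence.

\begin{corollary}\label{cor_deletion}
A word that is not reduced has a subword $sxs$, where $s$ is a letter and $x$ is a possibly empty word in the letters of $\link(s)$.
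\end{corollary}
\begin{proof}
Consider the two copies of a letter $s$ removed by the first cancellation. Every letter that originally lay between them has been swapped with one of them.
\end{proof}

Let $d$ be the word metric on $W$ with respect to $S$. A subgroup $G$ is \emph{$M$-quasiconvex} if the vertices of every geodesic in the Cayley graph with endpoints in $G$ lie within distance $M$ of $G$. Equivalently, $d(a,G)\le M$ for every prefix $a$ of every reduced word representing an element of $G$. The subgroup is \emph{quasiconvex} if this holds for some $M$.

\subsection{Labeled cube complexes}
A cube complex is \emph{$\G$-labeled} if each edge is labeled by a letter, in such a way that parallel edges of a cube have the same label and the $n$ directions of an $n$-cube have distinct labels forming a clique. We call this clique the \emph{type} of the cube. Cubes need not be embedded. An \emph{$s$-edge} is an edge labeled $s$.

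Paths are edge paths, and the \emph{label} of a path is the word it spells. A \emph{loop} is a closed path, while a \emph{graph-loop} is a single edge whose endpoints coincide. The distance $d_\Omega$ between vertices of a complex $\Omega$ is the least length of a path joining them. A cube complex is \emph{nonpositively curved} if the link of each vertex is a flag simplicial complex.

\section{Completions and cosets}\label{sec_completions}

In this section we recall the definitions from~\cite{DL}, identify the vertices of a completion with cosets, and construct standard completions.

\subsection{Definitions}
Three operations can be performed on a $\G$-labeled complex.
\begin{itemize}
\item A \emph{fold} identifies two distinct edges that have the same label and a common endpoint $v$, both oriented away from $v$. A graph-loop may be given either orientation.
\item A \emph{cube identification} identifies distinct $n$-cubes, $n\ge2$, that have the same boundary.
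\item A \emph{cube attachment} starts with $n$ edges at a vertex whose labels form a clique of size $n$. It glues in a new $n$-cube by matching the edges at one of its corners with these edges.
\end{itemize}
A complex is \emph{folded} if it admits no fold and no cube identification. It is \emph{cube-full} if any $n$ edges at a vertex whose labels form a clique of size $n$ lie in a common $n$-cube.

In a folded complex each vertex meets at most one $s$-edge for each $s$. Hence a path is determined by its initial vertex and its label, apart from the directions in which it traverses graph-loops. Moreover, a folded complex with finitely many vertices is finite. Indeed, it has finitely many edges and dimension at most $|S|$, and inductively there are finitely many possible boundaries for an $n$-cube, each filled at most once.

\begin{definition}\label{def_completion}
A \emph{completion} of a subgroup $G\le W$ is a connected, folded, cube-full $\G$-labeled complex $\Omega$ with a base vertex $B$, such that the label of every loop at $B$ represents an element of $G$, and every reduced word representing an element of $G$ labels a loop at $B$.
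\end{definition}

\subsection{Paths in a completion}
Throughout this subsection, $\Omega$ is a connected, folded, cube-full $\G$-labeled complex.

\begin{lemma}\label{lem_paths}
Let $p$ be a path in $\Omega$ with label $w$, and let $w'$ be a reduced expression for $w$. Then $w'$ labels a path $p'$ with the same endpoints as $p$. If $\Omega$ has no graph-loops, then $p'$ is homotopic to $p$ relative to its endpoints.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm_tits}, it suffices to perform a single cancellation or swap on a path. A subpath labeled $ss$ traverses one edge twice, so it is closed and can be removed. It is a backtrack unless that edge is a graph-loop. If $s$ and $t$ are adjacent, the edges of a subpath labeled $st$ lie in a square. Since $\Omega$ is folded, the subpath is half of the boundary of this square, up to the directions in which it traverses graph-loops. Replace it by the other half, which is labeled $ts$.
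\end{proof}

For a vertex $v$, let $G_v\le W$ be the subgroup of elements represented by labels of loops at $v$.

\begin{lemma}\label{lem_cosets}
Let $u$ and $v$ be vertices of $\Omega$, and let $w$ label a path from $u$ to $v$.
\begin{enumerate}
\item The label of every path from $u$ to $v$ represents an element of $G_uw$, and every reduced word representing an element of $G_uw$ labels such a path.
\item The pair $(\Omega,v)$ is a completion of $G_v$, and $G_v=w^{-1}G_uw$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ labels a path from $u$ to $v$, then $xw^{-1}$ labels a loop at $u$. Conversely, a reduced word representing an element of $G_uw$ is an expression for $hw$, where $h$ labels a loop at $u$, so Lemma~\ref{lem_paths} applies. This proves (1). The case of a constant path gives the first claim of (2), and conjugating loops by the given path gives the second.
\end{proof}

Thus $(\Omega,B)$ is a completion of $G$ if and only if $G_B=G$. Recall that the \emph{Schreier graph} of $G$ has the cosets $Gx$ as vertices, and one $s$-edge for each set $\{Gx,Gxs\}$. This edge is a graph-loop when $Gx=Gxs$.

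\begin{corollary}\label{cor_schreier}
Let $(\Omega,B)$ be a completion of $G$. Send each vertex $v$ to the coset $Gw$, where $w$ labels a path from $B$ to $v$. This defines a label-preserving embedding of the $1$-skeleton of $\Omega$ in the Schreier graph of $G$, and $d_\Omega(B,v)=d(w,G)$.
\end{corollary}
\begin{proof}
We use Lemma~\ref{lem_cosets}(1). It shows that the map is well defined. If two vertices have the same coset, then a reduced word representing an element of that coset labels a path from $B$ to each of them, so they are equal. The map extends injectively to edges because $\Omega$ is folded. Finally, $d_\Omega(B,v)$ and $d(w,G)$ both equal the least length of a word representing an element of $Gw$.
\end{proof}

\subsection{Standard completions}
Let $T$ be a finite set of words, not necessarily reduced, that generates $G$. The \emph{rose} $\Omega_0$ consists of a vertex $B$ and, for each word in $T$, a subdivided circle at $B$ spelling that word. Consider a finite or infinite sequence
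\[ \Omega_0\to\Omega_1\to\Omega_2\to\cdots \]
of folds, cube identifications and cube attachments, performed in any order. If its direct limit $\Omega$ is folded and cube-full, then $\Omega$ is a \emph{standard completion} of $G$ with respect to $T$. All images of the base vertex are denoted by $B$.

\begin{proposition}\label{prop_standard}
A standard completion of $G$ with respect to $T$ exists, and every such complex is a completion of $G$.
\end{proposition}
\begin{proof}
Alternate between two steps. First, fold and identify cubes until the complex is folded; this terminates because each operation lowers the number of cells. Second, attach a cube along each of the finitely many tuples of edges at which this folded complex fails to be cube-full. Any finite configuration of cells in the limit comes from a configuration with the same incidences in one of the folded stages. So the limit is folded, and it is cube-full because of the second step.

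Now let $\Omega$ be any standard completion. The petals show that $G\le G_B$. For the reverse inclusion, we assign a coset of $G$ to each vertex of each $\Omega_i$, so that $B$ receives $G$ and the ends of every $s$-edge receive cosets of the form $Gx$ and $Gxs$. This is possible for $\Omega_0$ because the words of $T$ represent elements of $G$. A fold only identifies vertices with equal cosets, and a cube identification does not alter the $1$-skeleton. If a cube is attached at a vertex with coset $Gx$, assign $Gxs_1\cdots s_k$ to the corner reached from there by crossing the directions $s_1,\dots,s_k$. This is consistent because these letters are commuting involutions. It follows that the label $w$ of a loop at $B$ in $\Omega_i$ satisfies $Gw=G$. Every loop at $B$ in $\Omega$ comes from one in some $\Omega_i$, so $G_B\le G$.
\end{proof}

\section{Core graphs and normal subgroups}\label{sec_core}

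In this section we characterize normality. The \emph{core graph} $C(\Omega,v)$ of a completion $\Omega$ at a vertex $v$ is the union of the loops at $v$ whose labels are reduced. Isomorphisms of core graphs are required to preserve labels.

\begin{lemma}\label{lem_core}
Let $(\Omega,B)$ and $(\Omega',B')$ be completions of $G$ and $G'$. Then $G=G'$ if and only if there is an isomorphism $C(\Omega,B)\to C(\Omega',B')$ sending $B$ to $B'$.
\end{lemma}
\begin{proof}
The based core graph determines $G$, since the labels of its loops at $B$ represent exactly the elements of $G$. Conversely, Corollary~\ref{cor_schreier} identifies $C(\Omega,B)$ with the union of the loops with reduced labels at the vertex $G$ of the Schreier graph. This depends only on $G$.
\end{proof}

\begin{theorem}\label{thm_normal}
Let $(\Omega,B)$ be a completion of $G$, and let $\Delta$ be the set of letters that centralize $G$. Then $G$ is normal in $W$ if and only if both of the following hold.
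\begin{enumerate}
\item[(N1)] The vertex $B$ meets an $s$-edge for each $s\in S\setminus\Delta$.
\item[(N2)] For each vertex $v$, some isomorphism $C(\Omega,B)\to C(\Omega,v)$ sends $B$ to $v$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem_cosets}(2) and~\ref{lem_core}, condition (N2) says that $G_v=G$ for all $v$. Suppose that both conditions hold. If $s\in\Delta$, then $sGs=G$. Otherwise, let $v$ be the other end of the $s$-edge at $B$; then $sGs=G_v=G$. So $G$ is normal.

Now suppose that $G$ is normal. Each $G_v$ is conjugate to $G$, so (N2) holds. Given $s\notin\Delta$, choose a reduced word $w$ representing an element of $G$ that does not commute with $s$. For (N1), it suffices to find a reduced word that begins with $s$ and represents an element of $G$. If $sws$ is reduced, it is such a word. If not, take a subword of $sws$ as in Corollary~\ref{cor_deletion}. It includes one of the two outer letters because $w$ is reduced, but not both because $w$ does not commute with $s$. Hence swaps turn $w$ or $w^{-1}$ into a word beginning with $s$.
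\end{proof}

\section{Finite-index subgroups}\label{sec_index}

We next show how a completion detects the index. A completion has \emph{full valence} if every vertex meets an $s$-edge for every letter $s$. It is \emph{resolved} if each letter that is adjacent to all other letters labels at least one edge. A standard completion can always be made resolved by adding the word $ss$ to $T$ for each such letter $s$.

\begin{theorem}\label{thm_index}
Let $(\Omega,B)$ be a resolved completion of $G$. Then $[W:G]$ is finite if and only if $\Omega$ is finite and has full valence. Moreover, any completion of $G$ with full valence has exactly $[W:G]$ vertices.
\end{theorem}
\begin{proof}
In a completion with full valence, every word labels a path from $B$. The embedding of Corollary~\ref{cor_schreier} is then a bijection on vertices. This gives the last claim and one implication.

Suppose that $[W:G]$ is finite. Then $\Omega$ is finite by Corollary~\ref{cor_schreier}. Fix a letter $s$, and first assume that some letter $t\ne s$ is not adjacent to $s$. For any vertex $v$, the subgroup $G_v$ has finite index, so it contains $(st)^n$ for some $n\ge1$. This word is reduced by Corollary~\ref{cor_deletion}, so it labels a loop at $v$. Thus $v$ meets an $s$-edge.

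If instead $s$ is adjacent to all other letters, then some vertex meets an $s$-edge because $\Omega$ is resolved. Any other edge at such a vertex lies in a square with that $s$-edge, so its other end also meets an $s$-edge. As $\Omega$ is connected, every vertex meets an $s$-edge.
\end{proof}

\section{Torsion and curvature}\label{sec_torsion}

This section characterizes torsion and then describes the completions of torsion-free subgroups.

\begin{proposition}\label{prop_torsion}
Let $\Omega$ be a completion of $G$. Then $G$ has torsion if and only if some loop in $\Omega$, based at any vertex, is labeled by a nonempty reduced word representing an element of a finite special subgroup.
\end{proposition}
\begin{proof}
Such a loop at $v$ gives a nontrivial element of finite order in $G_v$, which is conjugate to $G$.

Conversely, suppose that $G$ has torsion. Among all labels of loops in $\Omega$ that represent nontrivial elements of finite order, let $u$ be a shortest one. Every cyclic permutation of $u$ is also such a label, so it is reduced by Lemma~\ref{lem_paths}. Form $u'$ by erasing from $u$ each letter that commutes with all letters of $u$. If $u'$ is empty, then the letters of $u$ form a clique and we are done.

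Suppose that $u'$ is not empty. Since $(u')^2=u^2$ in $W$, some positive power of the word $u'$ represents the identity. This power has a subword $sxs$ as in Corollary~\ref{cor_deletion}. As $s$ was not erased, some letter $t$ of $u$ does not commute with $s$. Then $t$ occurs in $u'$ but not in $sxs$. So $sxs$ is shorter than $u'$, and is a subword of a cyclic permutation of $u'$. The erased letters all lie in $\link(s)$, so restoring them gives a cyclic permutation of $u$ that is not reduced. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm_npc}
If $(\Omega,B)$ is a completion of a torsion-free subgroup $G$, then $\Omega$ is nonpositively curved and $\pi_1(\Omega,B)\cong G$.
\end{theorem}
\begin{proof}
A word whose letters are distinct is reduced. So by Proposition~\ref{prop_torsion}, no loop is labeled by a nonempty word of distinct letters from a clique. Hence $\Omega$ has no graph-loops, and the corners of each cube are distinct vertices.

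Let $S_v$ be the set of labels of edges at a vertex $v$. We claim that each nonempty clique $K\subseteq S_v$ is the type of exactly one cube containing $v$. There is at least one because $\Omega$ is cube-full. We prove uniqueness for all $v$ by induction on $|K|$; the case $|K|=1$ holds because $\Omega$ is folded. Two cubes of type $K$ containing $v$ have the same corners, namely the ends of the paths from $v$ labeled by words of distinct letters from $K$. By induction they have the same proper faces. Thus they have the same boundary, and they are equal because $\Omega$ is folded. By the claim, the link of $v$ is the simplicial complex whose simplices are the cliques in $S_v$, which is flag.

Backtracks and boundaries of squares have labels that are trivial in $W$. So reading labels defines a homomorphism $\pi_1(\Omega,B)\to W$, whose image is $G_B=G$. If the label of a loop is trivial in $W$, then the empty word is a reduced expression for it, and the loop is null-homotopic by Lemma~\ref{lem_paths}. So this homomorphism is injective.
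\end{proof}

\section{Quasiconvex subgroups}\label{sec_qc}

It remains to prove part (1) of Theorem~\ref{thm_main}. We first show that each letter, taken by itself, can be almost avoided in a standard completion. Quasiconvexity is not needed for this.

\begin{lemma}\label{lem_cheap}
Let $(\Omega,B)$ be a standard completion with respect to a set of words of length at most $L$, and let $s$ be a letter. Then every vertex of $\Omega$ is joined to $B$ by a path whose label $z$ satisfies $|z|_s\le L$.
\end{lemma}
\begin{proof}
Every vertex of $\Omega$ comes from some $\Omega_i$, so it suffices to prove this for each $\Omega_i$. In the rose, follow a petal. Folds and cube identifications create no vertices, and they send paths to paths with the same labels. Suppose that a cube is attached to $\Omega_i$ at a vertex $u$. Moving within the cube and using no $s$-edge, we can join any corner either to $u$ or, if the cube has an $s$-direction, to the other end of the $s$-edge along which it was attached. Both of these vertices lie in $\Omega_i$.
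\end{proof}

The path just found depends on $s$. The next lemma says that when $G$ is quasiconvex, a shortest path does nearly as well for all letters at once.

\begin{lemma}\label{lem_compare}
Let $(\Omega,B)$ be a completion of an $M$-quasiconvex subgroup $G$. Let $w$ label a shortest path from $B$ to a vertex $v$, and let $z$ label any path from $v$ to $B$. Then $|w|_s\le M+|z|_s$ for every letter $s$.
\end{lemma}
\begin{proof}
We use induction on $|w|$, the case of the empty word being trivial. By Lemma~\ref{lem_paths}, the word $w$ is reduced. We may also assume that $z$ is reduced, since reducing it does not increase $|z|_s$. The word $wz$ labels a loop at $B$, so it represents an element of $G$. If $wz$ is reduced, then Corollary~\ref{cor_schreier} and quasiconvexity give
\[ |w|_s\le|w|=d_\Omega(B,v)=d(w,G)\le M. \]

Otherwise, $wz$ has a subword $txt$ as in Corollary~\ref{cor_deletion}, with one $t$ in $w$ and the other in $z$. So swaps turn $w$ into a word $w't$ and $z$ into a word $tz'$. By Lemma~\ref{lem_paths}, these words label paths from $B$ to $v$ and from $v$ to $B$. The first path ends, and the second begins, with the unique $t$-edge at $v$. Let $v'$ be the other end of that edge. Then $w'$ labels a shortest path from $B$ to $v'$, and $z'$ labels a path from $v'$ to $B$. By induction $|w'|_s\le M+|z'|_s$, and restoring $t$ adds the same amount to both sides.
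\end{proof}

\begin{theorem}\label{thm_qc}
For a subgroup $G\le W$, the following are equivalent.
\begin{enumerate}
\item $G$ is quasiconvex.
\item $G$ is finitely generated and all of its standard completions are finite.
\item $G$ is finitely generated and one of its standard completions is finite.
\item $G$ has a finite completion.
\end{enumerate}
Moreover, if $G$ is $M$-quasiconvex and $(\Omega,B)$ is a standard completion with respect to words of length at most $L$, then $d_\Omega(B,v)\le|S|(M+L)$ for every vertex $v$.
\end{theorem}
\begin{proof}
Suppose that $G$ is $M$-quasiconvex. Given $g\in G$, take a geodesic $1=x_0,\dots,x_n=g$, and choose $g_i\in G$ within distance $M$ of $x_i$, with $g_0=1$ and $g_n=g$. Then $g$ is the product of the elements $g_{i-1}^{-1}g_i\in G$, each of length at most $2M+1$. So $G$ is finitely generated.

Let $(\Omega,B)$ be a standard completion with respect to words of length at most $L$. It is a completion of $G$ by Proposition~\ref{prop_standard}. If $w$ labels a shortest path from $B$ to $v$, then Lemmas~\ref{lem_cheap} and~\ref{lem_compare} give $|w|_s\le M+L$ for each letter $s$. Hence
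\[ d_\Omega(B,v)=\sum_{s\in S}|w|_s\le|S|(M+L). \]
Since $\Omega$ is folded, it has finitely many vertices and is therefore finite. This proves the final claim and shows that (1) implies (2).

By Proposition~\ref{prop_standard}, (2) implies (3) and (3) implies (4). Finally, let $(\Omega,B)$ be a finite completion of $G$. Any prefix $a$ of a reduced word representing an element of $G$ labels a path from $B$. By Corollary~\ref{cor_schreier}, $d(a,G)$ is at most the diameter of $\Omega$. So (4) implies (1).
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\end{document}
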